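\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[A non-computable spectral radius]
{A non-computable spectral radius in a finitely presented group with solvable word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a group with solvable word problem, counting closed paths gives lower bounds that converge to the spectral radius of the simple random walk. We show that matching upper bounds may be impossible to obtain: there is a finitely presented group with polynomial Dehn function whose spectral radius, for a suitable generating set, is a non-computable real number. This answers a question of Bodart and Osin. The main tool is a version of Kesten's theorem for non-normal subgroups of certain amalgamated products. We also show that in a hyperbolic group, where spectral radii can be approximated, their equality can be undecidable.
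\end{abstract}

\keywords{spectral radius, cogrowth, computability, Kesten's theorem, hyperbolic groups}

\maketitle

\section{Main comparison theorem}

Let $S$ be a finite symmetric set generating a group $\Gamma$. Write $A_Sf(x)=\sum_{s\in S}f(xs)$ for the adjacency operator of the Cayley graph, acting on real functions in $\ell^2(\Gamma)$, and $W_n$ for the number of closed paths of length $n$ based at the identity $e$. The \emph{spectral radius} of the simple random walk is
\begin{equation}\label{eq:rho}
\rho(\Gamma,S)=\frac{\norm{A_S}}{\abs S}=\frac1{\abs S}\,\sup_{n\geq1}W_{2n}^{1/2n}.
\end{equation}

This number is rarely known exactly, and much work has gone into estimating it. For the genus $2$ surface group with its standard generators, Nagnibeda~\cite{Nag} proved $\rho\leq0.662816$, and Gou\"ezel~\cite{Gou}, improving on Bartholdi~\cite{Bar}, proved $\rho\geq0.662772$. See~\cite{HN} for triangle groups. These estimates use the finiteness of the set of cone types.

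For lower bounds, no such geometric input is needed in principle. Once the word problem is solvable, \eqref{eq:rho} gives lower bounds converging to $\rho$. So does the restriction of $A_S$ to larger and larger balls, a method discussed in~\cite{Gou}. The difficulty is to know when to stop. We show that in general there is no way to know.

A real number is \emph{computable} if some algorithm, given $n$, returns a rational number within $2^{-n}$ of it. It is \emph{Turing equivalent to the halting problem} if such approximations can be computed with an oracle for the halting problem, and conversely the halting problem can be solved given such approximations.

\begin{thm}\label{thm:main}
There exist a finitely presented group $\Gamma$ with polynomial Dehn function, hence with solvable word problem, and a finite symmetric generating set $S$ of $\Gamma$, such that $\rho(\Gamma,S)$ is not computable. More precisely, $\rho(\Gamma,S)$ is Turing equivalent to the halting problem.
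\end{thm}

In this group, no algorithm produces upper bounds converging to $\rho$. The radius of the ball needed to approximate $\rho$ within $1/k$ is not bounded by any computable function of $k$. The reduced norm on the integral group ring is not computable, and $\rho$ is transcendental.

The computability of norms on group rings was first studied by Fritz, Netzer and Thom~\cite{FNT}. For the reduced norm, it holds in hyperbolic groups, and more generally in groups with rapid decay and solvable word problem, see Goldbring~\cite{Gol1,Gol2}. In particular, ``polynomial'' cannot be replaced by ``subquadratic'' in Theorem~\ref{thm:main}. Kassabov and Pak~\cite{KP} showed that spectral radii take uncountably many values.

The closest earlier work is that of Bodart and Osin~\cite{BO}. They found finitely presented groups with non-computable spectral radius, but their proof relies on the word problem being unsolvable. They asked whether a finitely generated group with solvable word problem can have a non-computable spectral radius \cite[Question~6.2]{BO}, and whether a finitely presented one can have a transcendental spectral radius \cite[Question~6.1]{BO}. Theorem~\ref{thm:main} answers both questions.

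We do not know a finitely presented example that works for every generating set. There is a finitely generated one.

\begin{thm}\label{thm:fg}
There is a residually finite group $H$ with three generators and with word problem solvable in polynomial time, such that $\rho(H,S)$ is Turing equivalent to the halting problem for every finite symmetric generating set $S$.
\end{thm}

In hyperbolic groups approximation is possible, and the question is whether one can do better. Sarnak asked whether the spectral radius of the surface group is algebraic (see~\cite{GH}). We do not settle this. We do show that no method can give algebraic equations for the spectral radius in all hyperbolic groups.

\begin{thm}\label{thm:hyp}
There is a hyperbolic group $\Gamma$ in which no algorithm decides whether two finite symmetric generating sets of the same size have the same spectral radius. Moreover, no algorithm takes such a set $S$ and returns a nonzero integer polynomial vanishing at $\rho(\Gamma,S)$.
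\end{thm}

\medskip

Our approach to Theorems~\ref{thm:main} and~\ref{thm:fg} starts from an idea of Bodart and Osin: compare $\rho$ with the spectral radius of a quotient. For a subgroup $N$ of $\Gamma$, let $W_n(N)$ be the number of words of length $n$ representing an element of $N$. The Schreier graph $N\backslash\Gamma$ has spectral radius
\[
\rho(N\backslash\Gamma,S)=\frac1{\abs S}\,\sup_{n\geq1}W_{2n}(N)^{1/2n}.
\]
Since $W_{2n}\leq W_{2n}(N)\leq\abs N W_{2n}$, this is at least $\rho(\Gamma,S)$, with equality when $N$ is finite. By Kesten's theorem~\cite{Kes1,Kes2}, the inequality is strict when $N$ is normal and nonamenable.

Fix a standard enumeration of Turing machines by the integers $i\geq1$. All machines are run on the empty input.

\begin{lem}\label{lem:crit}
Let $\Gamma$ have solvable word problem, and let $(N_i)$ be subgroups such that an algorithm, given $i$, enumerates words generating $N_i$. Assume that $\rho(N_i\backslash\Gamma,S)=\rho(\Gamma,S)$ if and only if machine $i$ halts. Then $\rho(\Gamma,S)$ is Turing equivalent to the halting problem.
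\end{lem}

\begin{proof}
Given $i$, one can enumerate the words representing elements of $N_i$, and therefore rational lower bounds converging to $\rho(N_i\backslash\Gamma,S)$. Suppose that approximations of $\rho(\Gamma,S)$ are available. Run machine $i$, and at the same time search for one of these lower bounds that exceeds an upper bound for $\rho(\Gamma,S)$. Exactly one of the two processes stops, which tells us whether machine $i$ halts.

Conversely, by~\eqref{eq:rho}, whether $\rho(\Gamma,S)$ exceeds a given rational number is an instance of the halting problem.
\end{proof}

In Section~\ref{sec:solvable} we construct a finitely generated group $H$ with suitable normal subgroups $N_i$. To get a finitely presented example, it is natural to embed $H$ in a finitely presented group $G$. However, the $N_i$ are no longer normal in $G$, and Kesten's theorem fails for general subgroups: a nonamenable subgroup of a free group may leave the spectral radius unchanged. The next theorem restores it, by making $H$ commute with a lattice of large dimension.

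Define the absolute constant $\kappa\in[1,\infty)$ by
\[
\kappa^2=\int_{[0,2\pi]^5}\Bigl(1-\frac15\sum_{j=1}^5\cos\theta_j\Bigr)^{-2}\frac{d\theta}{(2\pi)^5}.
\]

\begin{thm}\label{thm:comp}
Let $G$ be a group with a finite symmetric generating set $T$, and let $H$ be a subgroup with $H\cap T=\emptyset$. Let $d\geq5\kappa^2\abs T$, let $Z=\{\pm e_1,\dotsc,\pm e_d\}$ be the standard generating set of $\Z^d$, and put
\[
\Gamma=G*_H(H\times\Z^d),\qquad S=T\cup Z.
\]
Then $\rho(N\backslash\Gamma,S)>\rho(\Gamma,S)$ for every nonamenable normal subgroup $N$ of $H$.
\end{thm}

To see why this should hold, put $L=H\times\Z^d$. The excursions of the walk outside $L$ act on $L$ as a convolution operator $\Sigma$ on the factor $H$, so that the walk seen from $L$ has norm $\norm\Sigma+2d$. The subgroup $N$ is normal in $L$, and dividing by it increases the first term. The point is to show that this norm is the full norm of $A_S$, that is, that the top of the spectrum is carried by a single coset of $L$.

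In free products, this phenomenon was discovered by Cartwright~\cite{Car} for factors $\Z^d$ with $d\geq5$. It is called spectral degeneracy in~\cite{DG}. Here we need it in an amalgam over a subgroup $H$ about which nothing is known.

\medskip

We begin with the estimates that explain the choice of $\Z^d$. Let $B$ be the adjacency operator of $\Z^d\setminus\{0\}$, and let $b$ be the indicator function of $Z$. For $s>2d$, put $\phi_s=(s-B)^{-1}b$.

\begin{lem}\label{lem:lattice}
For $d\geq5$ and $s>2d$, one has $\norm{\phi_s}\leq\kappa$ and $\langle\phi_s,b\rangle\leq2d(1-1/\kappa)$.
\end{lem}

\begin{proof}
Let $g(z)$ be the expected number of visits to $z$ of the simple random walk on $\Z^d$ started at $0$. By Plancherel's formula, $\sum_zg(z)^2$ is the mean value on the torus of $(1-\frac1d\sum_j\cos\theta_j)^{-2}$. The quantity in parentheses is the average of the analogous quantities over all sets of five coordinates. By convexity of $x\mapsto x^{-2}$, we get $\sum_zg(z)^2\leq\kappa^2$. In particular, $1\leq g(0)\leq\kappa$.

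The number $\phi_s(z)$ is the sum of $s^{-n}$ over all paths from $z$ that first reach $0$ at their last step, $n$ being the length of the path. It is therefore nonnegative, and at most the probability $g(z)/g(0)$ of reaching $0$ from $z$. This gives the first bound. It also shows that $\langle\phi_s,b\rangle/2d$ is at most the return probability $1-1/g(0)$.
\end{proof}

We will use Schur complements. Let $A$ be the adjacency operator of a graph of bounded degree, let $E>\norm A$, and split the vertex set as $V_0\sqcup V_1$. The Schur complement of $E-A$ on $V_0$ is
\[
E-A_{00}-A_{01}(E-A_{11})^{-1}A_{10}.
\]
It is the inverse of the compression of $(E-A)^{-1}$ to $V_0$, so it is bounded below by a positive constant. The operator $A_{01}(E-A_{11})^{-1}A_{10}$ is positive semidefinite. Its kernel is the sum of $E^{1-n}$ over the paths of length $n\geq2$ whose interior vertices lie in $V_1$.

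Return to the setting of Theorem~\ref{thm:comp}. Write $A=A_S=A_T+A_Z$, and fix $E>\norm A$. Note that $\norm A\geq2d$. Split $\Gamma\setminus H$ into two sets $U$ and $U'$, according to whether the normal form of an element begins with a letter of $G\setminus H$ or of $L\setminus H$. Both sets are invariant under left multiplication by $H$, and no edge joins them. The $T$-edges leaving $H$ enter $U$, and the $Z$-edges leaving $H$ enter $U'$.

For $x,y\in H$, let $\Sigma(x,y)$ be the sum of $E^{1-n}$ over the paths from $x$ to $y$ of length $n\geq2$ with interior in $U$. Define $\Sigma'$ in the same way with $U'$. These are bounded positive semidefinite operators on $\ell^2(H)$, which commute with left translations. Hence they act on every left coset of $H$, and on every union of such cosets.

The complement of $L$ consists of one translate of $U$ attached to each coset of $H$ in $L$. The Schur complement of $E-A$ on $L$ is thus $E-\Sigma-A_Z$, where $\Sigma$ and $A_Z$ act on the two factors of $\ell^2(H)\otimes\ell^2(\Z^d)$. The bottom of its spectrum is
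\[
\eta(E)=E-\norm\Sigma-2d>0.
\]
The following proposition says that a gap on $L$ forces a gap on all of $\Gamma$.

\begin{prop}\label{prop:gap}
For every $E>\norm A$,
\[
E-\norm A\geq\frac{\min(\eta(E),1)}{9\kappa^2}.
\]
\end{prop}

\begin{proof}
The Bass--Serre tree of $\Gamma$ has the left cosets of $G$ and $L$ as vertices, and the left cosets of $H$ as edges. Root it at $L$. For a vertex $v\neq L$, let $c_v\subset v$ be the edge leading towards the root, and put $v^\circ=v\setminus c_v$. For the root, put $L^\circ=L$. A coset of $H$ is contained in $v^\circ$ for its endpoint $v$ nearer to the root, and it equals $c_w$ for its other endpoint $w$. In particular, the sets $v^\circ$ form a partition of $\Gamma$.

Define an operator $\Delta_v$ on $\ell^2(v^\circ)$ by
\[
\Delta_v=\begin{cases}
E-\Sigma-A_Z&\text{if $v$ is a coset of $L$,}\\
E-\Sigma'-A_T&\text{if $v$ is a coset of $G$,}
\end{cases}
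\]
where $A_Z$ and $A_T$ are compressed to $v^\circ$. For $v\neq L$, let $J_v:\ell^2(c_v)\to\ell^2(v^\circ)$ be the corresponding block of $A$.

The set $U$ consists of $G\setminus H$, together with a translate of $U'$ attached to each coset of $H$ in $G\setminus H$. The set $U'$ has the symmetric description. After a left translation taking $c_v$ to $H$, the operator $\Delta_v$ is therefore the Schur complement on $v^\circ$ of the compression of $E-A$ to $U'$ or to $U$. So it is invertible, and
\begin{equation}\label{eq:self}
J_v^*\Delta_v^{-1}J_v=\begin{cases}
\Sigma'&\text{if $v$ is a coset of $L$,}\\
\Sigma&\text{if $v$ is a coset of $G$.}
\end{cases}
\end{equation}

Put $R_v=\Delta_v^{-1}J_v$. Define an operator $R$ on $\ell^2(\Gamma)$ by $(Ru)|_{v^\circ}=R_v(u|_{c_v})$ for $v\neq L$, and $(Ru)|_L=0$. We claim that, for $u$ finitely supported and $\xi=u-Ru$,
\begin{equation}\label{eq:squares}
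\langle(E-A)u,u\rangle=\sum_v\langle\Delta_v\,\xi|_{v^\circ},\xi|_{v^\circ}\rangle.
\end{equation}
Indeed, the term of a vertex $v\neq L$ is
\[
\langle\Delta_v\,u|_{v^\circ},u|_{v^\circ}\rangle
-2\langle J_v\,u|_{c_v},u|_{v^\circ}\rangle
+\langle J_v^*\Delta_v^{-1}J_v\,u|_{c_v},u|_{c_v}\rangle,
\]
and only the first part is present for the root. The two endpoints of an edge of the tree are of different kinds. By~\eqref{eq:self}, the operator $\Sigma$ or $\Sigma'$ subtracted on a coset of $H$ by the endpoint nearer to the root is added back by the other endpoint. Every edge of the Cayley graph lies in exactly one vertex $v$ of the tree, and it does not lie inside a coset of $H$, because $S\cap H=\emptyset$. The remaining terms thus add up to $\langle(E-A)u,u\rangle$, which proves~\eqref{eq:squares}.

We now estimate $\Delta_v$ and $R_v$. Suppose first that $v$ is a coset of $L$. Then $\Delta_v\geq\eta(E)$. For $v\neq L$, identify $v^\circ$ with $H\times(\Z^d\setminus\{0\})$, so that
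\[
R_vf=\bigl((E-\Sigma)\otimes1-1\otimes B\bigr)^{-1}(f\otimes b).
\]
The spectrum of $E-\Sigma$ lies in $(2d,\infty)$. If $\nu_f$ is its spectral measure for the vector $f$, then
\[
\norm{R_vf}^2=\int\norm{\phi_s}^2\,d\nu_f(s),\qquad
\langle\Sigma'f,f\rangle=\int\langle\phi_s,b\rangle\,d\nu_f(s),
\]
the second formula coming from~\eqref{eq:self}. By Lemma~\ref{lem:lattice}, we get $\norm{R_v}\leq\kappa$ and $E-\Sigma'\geq2d/\kappa$.

Suppose now that $v$ is a coset of $G$. The last inequality and the choice of $d$ give
\[
\Delta_v\geq\frac{2d}\kappa-\abs T\geq9\kappa\abs T\geq1.
\]
As $\norm{J_v}\leq\abs T$, it follows that $\norm{R_v}\leq1/(9\kappa)$.

The sets $c_v$ are pairwise disjoint, and so are the sets $v^\circ$. Hence $\norm R\leq\kappa$. The two kinds of vertices alternate in the tree, so $\norm{R^2}\leq\kappa\cdot1/(9\kappa)=1/9$. Therefore
\[
\norm{(1-R)^{-1}}=\norm{(1+R)(1-R^2)^{-1}}\leq\tfrac98(1+\kappa)\leq3\kappa.
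\]
With~\eqref{eq:squares}, this gives
\[
\langle(E-A)u,u\rangle\geq\min(\eta(E),1)\norm\xi^2\geq\frac{\min(\eta(E),1)}{9\kappa^2}\norm u^2.
\]
Since $A$ has nonnegative entries, its norm is the top of its spectrum, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $\bar A$ be the adjacency operator of $N\backslash\Gamma$, and suppose that $\norm{\bar A}=\norm A$. Put $E_1=\norm A+1$. We will show that $\eta(E)$ is bounded away from $0$ for $E\in(\norm A,E_1]$. This contradicts Proposition~\ref{prop:gap} when $E$ tends to $\norm A$.

Write $\Sigma(x,y)=\sigma_E(x^{-1}y)$. The function $\sigma_E$ on $H$ is nonnegative and symmetric, and it increases when $E$ decreases. It may fail to be summable, so we cannot quote Kesten's theorem for normal subgroups, and we adapt its proof instead.

Let $\bar\Sigma$ be the convolution on $H/N$ by the image of $\sigma_E$. The set $N\backslash L=(H/N)\times\Z^d$ has full preimage $L$ in $\Gamma$. Lifting paths, we see that the Schur complement of $E-\bar A$ on this set is $E-\bar\Sigma-A_Z$. Since $E>\norm{\bar A}$, it is bounded and positive, and $\bar\Sigma$ is positive semidefinite. Hence
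\begin{equation}\label{eq:bar}
\norm{\bar\Sigma}\leq E-2d.
\end{equation}

Choose a finite symmetric set $F\subset N$ generating a nonamenable subgroup. By Kesten's amenability criterion~\cite{Kes2}, the operator $A_F$ on $\ell^2(H)$ satisfies $\norm{A_F}<\abs F$. Cutting $T$-paths at their visits to $H$ shows that the support of $\sigma_{E_1}$ generates $H$. Moreover, $\sigma_{E_1}(e)>0$. So there are $m\geq1$ and $c>0$ such that $\sigma_E^{*m}\geq c\,1_F$ for all $E\in(\norm A,E_1]$.

For $f\geq0$ in $\ell^2(H)$, let $\bar f(xN)$ be the $\ell^2$ norm of $f$ on $xN$, so that $\norm{\bar f}=\norm f$. By the Cauchy--Schwarz inequality on each coset, for every $h\in H$,
\[
\sum_{x\in H}f(x)f(xh)\leq\sum_{\bar x\in H/N}\bar f(\bar x)\bar f(\bar x\bar h).
\]
Sum this over $h$ against the nonnegative function $\sigma_E^{*m}-c\,1_F$. As $F$ maps to the identity of $H/N$, we obtain
\[
\langle\Sigma^mf,f\rangle-c\langle A_Ff,f\rangle\leq\langle\bar\Sigma^m\bar f,\bar f\rangle-c\abs F\norm f^2.
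\]
The norm of $\Sigma^m$ can be tested on nonnegative functions. By~\eqref{eq:bar}, it follows that
\[
\norm\Sigma^m\leq(E-2d)^m-c',\qquad\text{where }c'=c(\abs F-\norm{A_F})>0.
\]
On the other hand, $(E-2d)^m-\norm\Sigma^m\leq mE_1^{m-1}\eta(E)$. Thus $\eta(E)\geq c'/(mE_1^{m-1})$, a bound that does not depend on $E$.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:comp} makes no assumption on the way $H$ sits in $G$, and the dimension $d$ depends neither on $H$ nor on $N$. This is what allows us to use an embedding theorem as a black box, and to treat infinitely many subgroups $N_i$ with one generating set.
\end{rmk}

\section{Application to groups with solvable word problem}\label{sec:solvable}

\subsection{A residually finite example}

We construct a group in which each Turing machine controls one normal subgroup. If the machine halts, this subgroup is finite, but it is so large that short words do not notice. The group is a diagonal product of wreath products, as in Brieussel and Zheng~\cite{BZ}. Diagonal products were used to vary the spectral radius in~\cite{KP}. Letting a halting computation replace a group by a large finite quotient is in the spirit of the undecidability results of Rauzy~\cite{Rau}.

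Put $m_i=2^{i+t}$ if machine $i$ halts after exactly $t$ steps, and $m_i=0$ if it never halts. Let $M_i=\SL_2(\Z/m_i\Z)$, so that $M_i=\SL_2(\Z)$ in the second case. Consider in $M_i$ the elements
\[
a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad a'=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Let $C_i=\Z/2^{i+1}\Z$, and let $P_i=M_i^{C_i}\rtimes C_i$ be the wreath product. Define three elements of $\prod_{i\geq1}P_i$ by their components in $P_i$:
\begin{itemize}
\item $\tau$ is the generator of $C_i$, and conjugation by $\tau$ shifts positions by $1$;
\item $\alpha$ is the function equal to $a$ at position $0$ and trivial elsewhere;
\item $\beta$ is the function equal to $a'$ at position $2^i$ and trivial elsewhere.
\end{itemize}
Let $H=\langle\alpha,\beta,\tau\rangle$. It is residually finite, since each $P_i$ is.

\begin{lem}\label{lem:wp}
The word problem of $H$ is solvable in polynomial time.
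\end{lem}

\begin{proof}
Rewrite a word of length $n$ as $\bigl(\prod_k\tau^{p_k}x_k\tau^{-p_k}\bigr)\tau^p$, with $x_k\in\{\alpha^{\pm1},\beta^{\pm1}\}$ and $\abs{p_k-p_l}\leq n$. If $p\neq0$, the word is nontrivial. Assume that $p=0$.

Let $2^i>n$. Then distinct values of $p_k$ give distinct positions in $C_i$, and a letter $\alpha^{\pm1}$ never acts at the same position as a letter $\beta^{\pm1}$. Moreover, $a$ and $a'$ have order greater than $n$ in $M_i$. So the word is trivial in $P_i$ if and only if, for each value of $p_k$, the exponent sums of $\alpha$ and of $\beta$ vanish. This condition does not depend on $i$, and it is checked directly.

For each of the indices $i$ with $2^i\leq n$, we must test whether some products of at most $n$ matrices $a^{\pm1}$, $a'^{\pm1}$ are trivial in $M_i$. Run machine $i$ for $n$ steps. If it halts, we know $m_i\leq2^{i+n}$, and we compute modulo $m_i$. Otherwise, $m_i=0$ or $m_i>2^{n+1}$. The entries of our products are at most $2^n$ in absolute value, so these products are trivial in $M_i$ if and only if they are trivial in $\SL_2(\Z)$.
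\end{proof}

Put $\beta_i=\tau^{2^i}\beta\tau^{-2^i}$ and $w_i=[\alpha,\beta_i]$. Let $N_i$ be the normal closure of $w_i$ in $H$.

\begin{lem}\label{lem:Ni}
The group $N_i$ is finite if machine $i$ halts, and nonamenable otherwise.
\end{lem}

\begin{proof}
In $P_j$, the element $\beta_i$ is supported at position $2^i+2^j$, which is $0$ modulo $2^{j+1}$ if and only if $j=i$. So $w_i$ is trivial in $P_j$ for $j\neq i$, and $N_i$ is contained in the factor $P_i$. This factor is finite if machine $i$ halts.

In $P_i$, the elements $\alpha$ and $\beta_i$ are $a$ and $a'$ at position $0$. If machine $i$ does not halt, they generate a copy of $\SL_2(\Z)$. The conjugates of $w_i$ by $\langle\alpha,\beta_i\rangle$ generate its commutator subgroup, which has finite index in it and is thus nonamenable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
Let $S$ be any finite symmetric generating set of $H$, and fix words in $S$ representing $\alpha$, $\beta$ and $\tau$. Given $i$, one can enumerate the conjugates of $w_i$. By Lemma~\ref{lem:Ni} and Kesten's theorem, $\rho(N_i\backslash H,S)=\rho(H,S)$ if and only if machine $i$ halts. The result follows from Lemmas~\ref{lem:wp} and~\ref{lem:crit}.
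\end{proof}

\begin{rmk}
By Lemma~\ref{lem:Ni}, the element $w_i$ lies in the amenable radical of $H$ if and only if machine $i$ halts. So $H$ has solvable word problem, while its quotient by the amenable radical does not. The existence of such a group was also asked in~\cite[Section~6]{BO}.
\end{rmk}

\subsection{Passing to a finite presentation}

We use the following theorem of Birget, Ol'shanskii, Rips and Sapir~\cite{BORS}: a finitely generated group whose word problem is in NP embeds, with bounded distortion, in a finitely presented group with polynomial Dehn function. Bounded distortion means that the word metric of the subgroup is at most a constant multiple of the ambient word metric.

By Lemma~\ref{lem:wp}, this applies to $H$. Let $G$ be the direct product of the resulting group with $\Z/2\Z$. It is still finitely presented with polynomial Dehn function $\delta_G$, and $H$ still has bounded distortion in it. Choose a finite symmetric generating set $T$ of $G$ whose elements all have a nontrivial second coordinate, so that $H\cap T=\emptyset$. Define $d$, $\Gamma$ and $S$ as in Theorem~\ref{thm:comp}.

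\begin{lem}\label{lem:dehn}
The group $\Gamma$ is finitely presented, with polynomial Dehn function.
\end{lem}

\begin{proof}
A presentation of $\Gamma$ is obtained from one of $G$ by adding the generators $e_1,\dotsc,e_d$, with relations saying that they commute with each other and with $\alpha$, $\beta$ and $\tau$.

Consider a trivial word $g_0z_1g_1\dotsm z_kg_k$ of length at most $n$, where the $g_j$ are words in $T$ and the $z_j$ are nonempty words in $Z$. If $k=0$, its area is at most $\delta_G(n)$. If $k\geq1$, the normal form theorem for amalgamated products shows that either some $z_j$ is trivial in $\Z^d$, or some $g_j$ with $0<j<k$ represents an element of $H$.

In the first case, erase $z_j$, using $O(n^2)$ relations. In the second case, replace $g_j$ by a word of length at most $Cn$ in $\alpha,\beta,\tau$, move this word past $z_{j+1}$, and change it back into $g_j$. This uses $O(\delta_G(C'n)+n^2)$ relations. Both operations decrease $k$ without increasing the length. The total area is therefore $O\bigl(n\,\delta_G(C'n)+n^3\bigr)$.
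\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dehn}, the word problem of $\Gamma$ is solvable. Regard the $N_i$ as subgroups of $\Gamma$. If machine $i$ halts, then $N_i$ is finite, and $\rho(N_i\backslash\Gamma,S)=\rho(\Gamma,S)$. Otherwise, $N_i$ is a nonamenable normal subgroup of $H$, and $\rho(N_i\backslash\Gamma,S)>\rho(\Gamma,S)$ by Theorem~\ref{thm:comp}. We conclude with Lemma~\ref{lem:crit}.
\end{proof}

\section{Application to hyperbolic groups}\label{sec:hyp}

To prove Theorem~\ref{thm:hyp}, we first construct pairs of generating sets whose numbers of closed paths coincide exactly when a certain word is nontrivial. We then take a free product with $\Z$, which turns any difference between these numbers into a difference of spectral radii.

\subsection{Two generating sets}

Let $Q_0$ be a finitely presented group with unsolvable word problem, and let $Q=Q_0*\langle x\rangle$, with $x$ of infinite order. For $q\in Q_0$, the commutator $[q,x]$ is trivial if $q$ is, and has infinite order otherwise. By the construction of Rips~\cite{Rip}, there is an exact sequence
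\[
1\to N\to\Lambda\to Q\to1,
\]
where $\Lambda$ is a torsion-free hyperbolic group and $N$ is nontrivial and finitely generated. Fix a finite symmetric generating set $Y$ of $N$. Fix also a finite symmetric generating set $T$ of $\Lambda$ disjoint from $N$. This is possible because the complement of a proper subgroup generates the group.

Given a word $q$ in the generators of $Q_0$, choose a lift $w\in\Lambda$ of $[q,x]$ with $w\notin T\cup Y\cup\{e\}$. It can be found effectively, since $N$ is infinite and $\Lambda$ has solvable word problem. For $\epsilon=\pm1$, consider the symmetric generating set
\[
S_\epsilon=(T\times\{\pm1\})\cup(Y\times\{1\})\cup\{(w,\epsilon),(w^{-1},\epsilon)\}
\]
of $\Lambda'=\Lambda\times\{\pm1\}$. Let $W_n^\epsilon$ be its numbers of closed paths. The two sets have the same size and the same image in $\Lambda$, counted with multiplicity. As the kernel of $\Lambda'\to\Lambda$ is finite, the operators $A_{S_+}$ and $A_{S_-}$ have the same norm, which we denote by $r$.

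\begin{lem}\label{lem:count}
If $q$ is nontrivial in $Q_0$, then $W_n^+=W_n^-$ for all $n$. If $q$ is trivial, then $W_n^+\geq W_n^-$ for all $n$, with strict inequality for some $n$.
\end{lem}

\begin{proof}
Consider the words of length $n$ in $S_\epsilon$ whose image in $\Lambda$ is trivial. Among those that contain a letter of $T\times\{\pm1\}$, exactly half are trivial in $\Lambda'$, as one sees by changing the sign of the first such letter. Their contribution to $W_n^\epsilon$ does not depend on $\epsilon$.

The other words are all trivial in $\Lambda'$ if $\epsilon=1$. If $\epsilon=-1$, they are trivial exactly when the number of letters $w^{\pm1}$ is even. So $W_n^+-W_n^-$ counts the words of length $n$ in $Y\cup\{w^{\pm1}\}$ that are trivial in $\Lambda$ and contain an odd number of letters $w^{\pm1}$.

If $q$ is nontrivial, the image of $w$ in $Q$ has infinite order. The exponent sum of $w$ in a trivial word is then zero, and there is no such word. If $q$ is trivial, then $w$ is a product of elements of $Y$, which gives such a word.
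\end{proof}

\subsection{Free product with $\Z$}

Let $\Gamma=\Lambda'*\langle u\rangle$, with $u$ of infinite order. This group is hyperbolic. Let $A_\epsilon$ be its adjacency operator for the generating set $S_\epsilon\cup\{u^{\pm1}\}$. Put
\[
g_\epsilon(\omega)=\sum_{n\geq0}W_n^\epsilon\,\omega^{-n-1},\qquad\psi(g)=\sqrt{4+g^{-2}}-g^{-1}.
\]
In a nonamenable group, the Green function converges at its radius of convergence \cite[Theorem~7.8]{Woe}. So $g_\epsilon$ is finite and continuous on $[r,\infty)$. The function $\psi$ is positive and strictly increasing on $(0,\infty)$.

The following formula is classical (see~\cite[Section~9]{Woe}). We include its short proof.

\begin{lem}\label{lem:free}
One has $\norm{A_\epsilon}=\min_{\omega\geq r}\bigl(\omega+\psi(g_\epsilon(\omega))\bigr)$.
\end{lem}

\begin{proof}
The minimum exists by continuity. Let $\omega>r$, and put $g=g_\epsilon(\omega)$ and $\omega'=\sqrt{4+g^{-2}}$. The diagonal entries of $(\omega-A_{S_\epsilon})^{-1}$ on $\Lambda'$ and of $(\omega'-A_{\{u^{\pm1}\}})^{-1}$ on $\langle u\rangle$ are all equal to $g$.

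Let $f$ be finitely supported on $\Gamma$. On a coset of $\Lambda'$, the Cauchy--Schwarz inequality shows that the quadratic form of $\omega-A_{S_\epsilon}$ at $f$ is at least $f(y)^2/g$, where $y$ is the point of the coset closest to $e$. The same holds on cosets of $\langle u\rangle$, with $\omega'$. Each point of $\Gamma$ is the closest point of at least one of its two cosets. Summing over all cosets gives $\omega+\omega'-A_\epsilon\geq1/g$, so that $\norm{A_\epsilon}\leq\omega+\psi(g)$. By continuity, this also holds for $\omega=r$.

Conversely, let $E>\norm{A_\epsilon}$, and let $g$ be the diagonal entry of $(E-A_\epsilon)^{-1}$. Let $\sigma_1$ and $\sigma_2$ be the sums of $E^{1-n}$ over the first-return loops at $e$ that begin with a step in $S_\epsilon$ and in $\{u^{\pm1}\}$ respectively, $n$ being the length of the loop. Then $1/g=E-\sigma_1-\sigma_2$.

Cutting closed paths at their visits to $\Lambda'$ gives $g=g_\epsilon(\omega)$ with $\omega=E-\sigma_2$, and the convergence of the series forces $\omega\geq r$. Cutting them at their visits to $\langle u\rangle$ gives $E-\sigma_1=\sqrt{4+g^{-2}}$. These three identities yield $E=\omega+\psi(g_\epsilon(\omega))$. So $E$ is at least the minimum in the statement.
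\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
If $q$ is nontrivial, then $g_+=g_-$ by Lemma~\ref{lem:count}, and $\norm{A_+}=\norm{A_-}$. If $q$ is trivial, then $g_+>g_-$ on all of $[r,\infty)$. Evaluating the formula of Lemma~\ref{lem:free} at the minimum point for $g_+$ gives $\norm{A_+}>\norm{A_-}$. An algorithm testing the equality of spectral radii in $\Gamma$ would therefore solve the word problem of $Q_0$. This proves the first assertion.

For the second, recall that hyperbolic groups have rapid decay~\cite{Har}: there is a constant $C$ such that convolution by a function $f$ supported in the ball of radius $k$ has norm at most $C(1+k)^C\norm f_{\ell^2}$. If the elements of $S$ have length at most $\ell$, this gives
\[
W_{2n}^{1/2}\leq\norm{A_S}^n\leq C(1+\ell n)^C\,W_{2n}^{1/2}.
\]
So $\rho(\Gamma,S)$ can be computed from $S$ to any prescribed accuracy.

Suppose that we could also compute nonzero integer polynomials $P_1$ and $P_2$ vanishing at two given spectral radii. We could then compute a positive lower bound for the distance between distinct roots of $P_1P_2$, and decide whether the two spectral radii are equal by approximating them closely enough. This contradicts the first assertion.
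\end{proof}

\begin{rmk}
It follows that, in this group, either some spectral radius is transcendental, or the degrees and heights of the spectral radii cannot both be bounded by a computable function of the generating set. Otherwise, the product of all the nonzero integer polynomials within these bounds would vanish at $\rho(\Gamma,S)$. Our argument does not tell which alternative holds.
\end{rmk}

\begin{thebibliography}{BORS02}

\bibitem[Bar04]{Bar}
L.~Bartholdi, \emph{Cactus trees and lower bounds on the spectral radius of vertex-transitive graphs}, Random walks and geometry, de Gruyter, Berlin, 2004, 349--361.

\bibitem[BO24]{BO}
C.~Bodart and D.~Osin, \emph{Finitely presented groups with transcendental spectral radius}, arXiv:2404.17840.

\bibitem[BORS02]{BORS}
J.-C.~Birget, A.~Yu.~Ol'shanskii, E.~Rips and M.~V.~Sapir, \emph{Isoperimetric functions of groups and computational complexity of the word problem}, Ann. of Math. \textbf{156} (2002), 467--518.

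\bibitem[BZ21]{BZ}
J.~Brieussel and T.~Zheng, \emph{Speed of random walks, isoperimetry and compression of finitely generated groups}, Ann. of Math. \textbf{193} (2021), 1--105.

\bibitem[Car88]{Car}
D.~I.~Cartwright, \emph{Some examples of random walks on free products of discrete groups}, Ann. Mat. Pura Appl. \textbf{151} (1988), 1--15.

\bibitem[DG21]{DG}
M.~Dussaule and I.~Gekhtman, \emph{Stability phenomena for Martin boundaries of relatively hyperbolic groups}, Probab. Theory Related Fields \textbf{179} (2021), 201--259.

\bibitem[FNT14]{FNT}
T.~Fritz, T.~Netzer and A.~Thom, \emph{Can you compute the operator norm?}, Proc. Amer. Math. Soc. \textbf{142} (2014), 4265--4276.

\bibitem[GH97]{GH}
R.~Grigorchuk and P.~de la Harpe, \emph{On problems related to growth, entropy, and spectrum in group theory}, J. Dynam. Control Systems \textbf{3} (1997), 51--89.

\bibitem[Gol26a]{Gol1}
I.~Goldbring, \emph{Computable presentations of reduced group C*-algebras of hyperbolic groups}, arXiv:2610.05986.

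\bibitem[Gol26b]{Gol2}
I.~Goldbring, \emph{Computable presentations of reduced group C*-algebras of groups with the rapid decay property}, arXiv:2610.05990.

\bibitem[Gou15]{Gou}
S.~Gou\"ezel, \emph{A numerical lower bound for the spectral radius of random walks on surface groups}, Combin. Probab. Comput. \textbf{24} (2015), 838--856.

\bibitem[Har88]{Har}
P.~de la Harpe, \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{307} (1988), 771--774.

\bibitem[HN23]{HN}
M.~Howarth and T.~Nagnibeda, \emph{Cone types and spectral radius of hyperbolic triangle groups and hyperbolic tessellations}, arXiv:2312.12178.

\bibitem[Kes59a]{Kes1}
H.~Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem[Kes59b]{Kes2}
H.~Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. \textbf{7} (1959), 146--156.

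\bibitem[KP24]{KP}
M.~Kassabov and I.~Pak, \emph{Monotone parameters on Cayley graphs of finitely generated groups}, arXiv:2404.10870.

\bibitem[Nag97]{Nag}
T.~Nagnibeda, \emph{An upper bound for the spectral radius of a random walk on surface groups}, Zap. Nauchn. Sem. POMI \textbf{240} (1997), 154--165.

\bibitem[Rau21]{Rau}
E.~Rauzy, \emph{Computable analysis on the space of marked groups}, preprint, 2021.

\bibitem[Rip82]{Rip}
E.~Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. \textbf{14} (1982), 45--47.

\bibitem[Woe00]{Woe}
W.~Woess, \emph{Random walks on infinite graphs and groups}, Cambridge Tracts in Mathematics, vol.~138, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
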